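\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Markovian embeddings of master equations with memory]{Markovian embeddings of quantum master equations with memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

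\begin{abstract}
We consider master equations with a memory kernel for a quantum system with finitely many levels. We show that a solution whose Choi matrix is bounded below by $c\min(t^3,1)$ is exactly the reduced dynamics of a time-independent Lindblad equation with a finite-dimensional ancilla if and only if the kernel is an exponential polynomial. This yields a necessary and sufficient condition for complete positivity: an exponential polynomial kernel preserves it if and only if, after any arbitrarily weak depolarization, it comes from such a Lindblad equation. Moreover, we prove that the exponent $3$ is optimal, and that an embedding can fail to exist when the Choi matrix is singular at a single positive time. For the depolarizing equation with exponential memory, we determine the range of embeddable parameters explicitly.
\end{abstract}

\maketitle

\section{Introduction}

The theory of open quantum systems rests on the theorem of Gorini, Kossakowski and Sudarshan \cite{GKS} and Lindblad \cite{Lin}, which describes all evolutions without memory. It says that a semigroup $(e^{t\cL})_{t\geq0}$ on the algebra $M_d$ of complex $d\times d$ matrices consists of channels\footnote{A channel is a completely positive, trace preserving linear map between matrix algebras.} if and only if $\cL$ is a \emph{Lindblad generator}:
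\begin{equation}\label{eq:GKLS}
\cL(X)=GX+XG^*+\sum_kV_kXV_k^*,\qquad G+G^*+\sum_kV_k^*V_k=0.
\end{equation}
The $V_k$ are called jump operators. Thus the admissible master equations are exactly those which can be written down in one explicit form.

When the environment retains information about the system, the evolution $(\Lambda_t)_{t\geq0}$ is no longer a semigroup. The projection method of Nakajima and Zwanzig \cite{Nak,Zwa} leads instead to an equation with \emph{memory},
\begin{equation}\label{eq:NZ}
\Lambda_t'=L\Lambda_t+\int_0^tK(t-s)\Lambda_s\,ds,\qquad \Lambda_0=\id .
\end{equation}
The kernel $(L,K)$ is called \emph{legitimate} if all $\Lambda_t$ are channels. Barnett and Stenholm \cite{BS} observed that even very natural kernels need not be legitimate. Finding a counterpart of \eqref{eq:GKLS} for equation \eqref{eq:NZ} has been a central problem of the field since then (see, e.g., the surveys \cite{Chr,dVA}).

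One approach consists in constructing classes of legitimate kernels. These include renewal and semi-Markov evolutions \cite{Bud04,BV}, piecewise dynamics \cite{Vac}, and the legitimate pairs of Chru\'sci\'nski and Kossakowski \cite{CK}, which unify most of the known examples. Such results are sufficient conditions. Within particular families, such as the post-Markovian equation \cite{SL} or certain depolarizing and semi-Markov equations \cite{Daf,BV}, exact criteria are also available.

Another approach adds an ancilla to the system so that the joint evolution has no memory. We call $\Lambda$, or its kernel, \emph{embeddable} if
\begin{equation}\label{eq:emb}
\Lambda_t(\rho)=\tr_E\,e^{t\cL}(\rho\otimes\sigma),\qquad t\geq0,\quad\rho\in M_d,
\end{equation}
for a finite-dimensional Hilbert space $E$, a state $\sigma$ on $E$ and a Lindblad generator $\cL$ on $\cC^d\otimes E$. With $J\rho:=\rho\otimes\sigma$, $D:=\tr_E$ and $Q:=\id-JD$, the kernel of \eqref{eq:emb} is
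\begin{equation}\label{eq:embkernel}
L=D\cL J,\qquad K(t)=D\cL Q\,e^{tQ\cL Q}\,Q\cL J .
\end{equation}
It is legitimate, and $K$ is an exponential polynomial.\footnote{That is, a finite sum of terms $t^ke^{zt}A$ with $k\in\mathbb N_0$, $z\in\cC$ and constant coefficients $A$.} Embeddings have been constructed for several classes of equations \cite{Bre,Bud13,LCP}. For Gaussian baths, they are provided by damped oscillators, called \emph{pseudomodes} \cite{Gar,Tam}; see also \cite{Vad,Pse} for recent developments. In particular, M\"uller and Strunz \cite{MS} proved that every physical bath correlation function which is a sum of exponentials is reproduced exactly by finitely many pseudomodes. That result starts from a Gaussian bath rather than from a given evolution, and its ancilla is infinite-dimensional. For general evolutions, exact or approximate finite-dimensional dilations are known if the Hamiltonian may depend on time \cite{DMB,vE}.

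The corresponding classical question was settled by O'Cinneide \cite{OC}. A probability density with rational Laplace transform is the density of the absorption time of a finite Markov chain if and only if it is positive on $(0,\infty)$ and its transform has a unique pole of maximal real part; see \cite{ADFB} for discrete time. Quantum realization problems have been studied for stationary sequences of measurement outcomes \cite{MW,FLW}. For equation \eqref{eq:NZ}, to our knowledge, no general converse to \eqref{eq:embkernel} has been known.

This raises the following questions. Is a legitimate kernel embeddable as soon as it is an exponential polynomial? If not, where do the obstructions lie? Can \eqref{eq:embkernel} serve as the general form of a legitimate kernel?

In Section~\ref{sec:results}, we state that the first question has a positive answer whenever the Choi matrix of $\Lambda_t$ is bounded below by $c\min(t^3,1)$. We deduce a characterization of all legitimate kernels in terms of \eqref{eq:embkernel}, with no assumption on the Choi matrix. The proofs are given in Section~\ref{sec:proofs}. They represent $\Lambda$ as an average of Markovian evolutions which are switched at exponential times. Two of the tools, invariant polytopes and the splitting off of exponential waiting times, are adapted from \cite{OC,ADFB}. The main new difficulty is that $\Lambda$ starts at an extreme point of the set of channels, where the boundary of this set is curved. In Section~\ref{sec:obstructions}, we show that this difficulty is real: the statement is false with $t^4$ in place of $t^3$. We also find a second obstruction, which occurs for a kernel with a single exponential.

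\section{Memory kernels and Lindblad equations providing embeddings of their solutions}\label{sec:results}

We begin with solutions which stay in the interior of the set of channels for $t>0$, and then pass to general kernels.

\subsection{Strictly positive solutions}

Throughout, $d\geq2$, all maps between matrix algebras are linear and preserve Hermiticity, and $\langle x,y\rangle:=\tr(x^*y)$. We write
$$
\Ad A\,(X):=AXA^*,\qquad \sS(G)(X):=GX+XG^*,\qquad \Omega(X):=\tfrac1d\tr(X)\,1\in M_d ,
$$
where the domain of $\Omega$ may be any $M_n$. Every map $\Phi:M_n\to M_d$ can be written as $\sum_jc_j\Ad A_j$ with real $c_j$. The quadratic form of its Choi matrix is $\fq_\Phi(x):=\sum_jc_j|\langle x,A_j\rangle|^2$, and $\Phi$ is completely positive if and only if $\fq_\Phi\geq0$ \cite{Choi}. Put
$$
\mu(\Phi):=\max\{c\in\mathbb R:\ \Phi-c\,\Omega\text{ is completely positive}\}=d\min_{\|x\|=1}\fq_\Phi(x).
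$$
The function $\mu$ is Lipschitz continuous, positively homogeneous and superadditive. Further, $\mu(\Phi\Psi)\geq\mu(\Phi)$ for every channel $\Psi$.

A map $Z$ on $M_d$ with $\tr\circ Z=0$ is a Lindblad generator if and only if $\fq_Z\geq0$ on the traceless matrices \cite{GKS}. We call it \emph{nondegenerate} if $\fq_Z$ is positive definite there. We use the following elementary fact.
\begin{itemize}
\item[(F)] If $\mathfrak a\geq0$ and $\mathfrak b$ are Hermitian forms on a finite-dimensional space and $\mathfrak b$ is positive definite on $\ker\mathfrak a$, then $\mathfrak a+\eta\mathfrak b$ is positive definite for small $\eta>0$.
\end{itemize}
Since $\fq_\id(x)=|\tr x|^2$, it shows that a nondegenerate $Z$ can be written as
\begin{equation}\label{eq:Z}
Z=\kappa(\Phi-\id)\quad\text{with $\kappa>0$ and a channel $\Phi$ such that $\mu(\Phi)>0$.}
\end{equation}

A \emph{kernel} is a pair $(L,K)$, where $L$ and $K(t)$, $t\geq0$, are trace annihilating maps on $M_d$ and $K$ is continuous. The solution of \eqref{eq:NZ} is then trace preserving and of class $C^2$, and
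\begin{equation}\label{eq:K}
L=\Lambda_0',\qquad K(t)+\int_0^tK(s)\Lambda'_{t-s}\,ds=\Lambda_t''-L\Lambda_t' .
\end{equation}
This is a Volterra equation of the second kind for $K$. Hence every trace preserving $C^2$ family with $\Lambda_0=\id$ has exactly one kernel. Taking Laplace transforms in \eqref{eq:NZ} and \eqref{eq:K}, we see that $K$ is an exponential polynomial if and only if $\Lambda$ is one.

\begin{assumption}\label{ass}
There is $c>0$ such that the solution of \eqref{eq:NZ} satisfies $\mu(\Lambda_t)\geq c\min(t^3,1)$ for all $t\geq0$.
\end{assumption}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. Then $(L,K)$ is embeddable if and only if $K$ is an exponential polynomial.
\end{theorem}

\begin{remark}
No convergence of $\Lambda_t$ as $t\to\infty$ is required. For small $t$, Assumption~\ref{ass} holds in both generic situations. If $L$ is nondegenerate, then $\mu(\Lambda_t)\geq ct$ by \eqref{eq:Z}. If $L=-i[H,\cdot\,]$ with Hermitian $H$ and $K(0)$ is nondegenerate, then $\Lambda_t=e^{tL}+\frac{t^2}2K(0)+O(t^3)$, and \eqref{eq:Z} gives $\mu(\Lambda_t)\geq ct^2$.
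\end{remark}

The theorem is deduced from a comparison principle which applies to every order of vanishing at $t=0$. It reduces the construction of an embedding to a problem about finitely many Taylor coefficients.

\begin{proposition}\label{prop:comparison}
Let $K$ be an exponential polynomial, and let $\inf_{t\geq\tau}\mu(\Lambda_t)>0$ for every $\tau>0$. Suppose that
$$
\Lambda_t-\Gamma_t=t^MZ+O(t^{M+1}),\qquad t\searrow0,
$$
for an embeddable $\Gamma$, an integer $M\geq1$ and a nondegenerate $Z$. Then $\Lambda$ is embeddable.
\end{proposition}

\subsection{General kernels}

We now drop Assumption~\ref{ass}. For $\eps>0$, put
\begin{equation}\label{eq:reset}
L^\eps:=L+\eps(\Omega-\id),\qquad K^\eps(t):=e^{-\eps t}K(t).
\end{equation}
This is the kernel obtained when, at rate $\eps$, the system is depolarized and its memory is erased.

\begin{theorem}\label{thm:legit}
(i) Let $K$ be an exponential polynomial. Then $(L,K)$ is legitimate if and only if $(L^\eps,K^\eps)$ is embeddable, i.e.\ of the form \eqref{eq:embkernel}, for every $\eps>0$.

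\noindent (ii) An arbitrary kernel is legitimate if and only if it is a locally uniform limit of kernels of the form \eqref{eq:embkernel}.
\end{theorem}

Part (i) is an exact statement and depends on Theorem~\ref{thm:main}. Part (ii) is much softer and follows from Sz\'asz's approximation by Poisson averages \cite{Sza}.

\begin{remark}
Consider the kernels with $K(t)=\sum_{j=1}^nA_je^{-\lambda_jt}$, where $n$ is fixed and non-real terms come in conjugate pairs. On the parameters $(L,A_j,\lambda_j)$, the transformation \eqref{eq:reset} acts as a translation by $\eps$ times a fixed vector. By (i), each line in this direction contains at most one legitimate kernel which is not embeddable. Such a kernel can only be the endpoint of the half-line of legitimate ones.
\end{remark}

\begin{remark}
Theorem~\ref{thm:legit} parametrizes the legitimate kernels; it is not a finite test for legitimacy. We give no bound on $\dim E$, and our jump operators act on the system and the ancilla jointly. If Assumption~\ref{ass} fails, we do not decide in every case whether the kernel with $\eps=0$ is embeddable. Section~\ref{sec:obstructions} shows that it need not be.
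\end{remark}

\section{Proofs for Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Realizable families}

It is convenient to work with a more flexible notion than \eqref{eq:emb}. We call a family of maps $\Theta_t:M_n\to M_d$, $t\geq0$, \emph{realizable} if $\Theta_t=De^{t\cL}J$ for some channels $J:M_n\to M_N$, $D:M_N\to M_d$ and a Lindblad generator $\cL$ on $M_N$. Realizability is preserved when $\Theta$ is composed with a fixed channel.

\begin{lemma}\label{lem:normal}
A realizable family of maps on $M_d$ with $\Theta_0=\id$ is embeddable.
\end{lemma}

\begin{proof}
By Stinespring's theorem, $D=\tr_E\circ\Ad W$ for an isometry $W:\cC^N\to\cC^d\otimes E$ with $\dim E<\infty$. Replace $G$, $V_k$ in \eqref{eq:GKLS} by $WGW^*$, $WV_kW^*$. This gives a Lindblad generator $\cL'$ with $\cL'\Ad W=\Ad W\,\cL$. So $\Theta_t=\tr_Ee^{t\cL'}J'$, where $J':=\Ad W\,J$.

Let $A_k$ be Kraus operators of $J'$ and $(e_i)$ an orthonormal basis of $E$. The operators $(1\otimes\langle e_i|)A_k$ are Kraus operators of $\tr_EJ'=\id$, hence scalars. Thus $A_k\psi=\psi\otimes v_k$ for some $v_k\in E$, and $J'\rho=\rho\otimes\sum_k|v_k\rangle\langle v_k|$.
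\end{proof}

\begin{lemma}\label{lem:switch}
(i) Convex combinations of realizable families are realizable.

\noindent (ii) Let $\cL$ be a Lindblad generator on $M_n$, $\Psi:M_n\to M_d$ a channel and $\gamma>0$. If $\Xi$ is realizable, then so is
$$
t\mapsto e^{-\gamma t}\Psi e^{t\cL}+\gamma\int_0^te^{-\gamma u}\,\Xi_{t-u}\,e^{u\cL}\,du .
$$
(iii) For $h>0$ and a $C^1$ family $\Theta$, put $T_h\Theta:=\Theta+h(\Theta'-\Theta\cL)$. If $\Theta_0$ is a channel and $T_h\Theta$ is realizable, then $\Theta$ is realizable.
\end{lemma}

\begin{proof}
For (i), take direct sums. For (ii), let $\Xi_t=De^{t\mathcal M}J$. The system
$$
X'=(\cL-\gamma)X,\qquad Y'=\mathcal MY+\gamma JX
$$
is the restriction of a Lindblad equation on $\cC^n\oplus\cC^N$ to block diagonal matrices. Its jump operators are those of $\cL$, those of $\mathcal M$, and $\sqrt\gamma$ times the Kraus operators of $J$. Start it at $(X,0)$ and apply the channel which sends a matrix with diagonal blocks $X,Y$ to $\Psi X+DY$.

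For (iii), note that
$$
\frac{d}{du}\big(e^{-u/h}\Theta_{t-u}e^{u\cL}\big)=-h^{-1}e^{-u/h}(T_h\Theta)_{t-u}e^{u\cL}.
$$
Integrating over $[0,t]$, we find that $\Theta$ is the family in (ii) with $\Psi=\Theta_0$, $\Xi=T_h\Theta$ and $\gamma=1/h$.
\end{proof}

We first treat families which keep away from the boundary of the set of channels. Recall that an exponential polynomial which is bounded on $[0,\infty)$ is the sum of a trigonometric polynomial and an exponential polynomial whose exponents have negative real parts. In particular, all its derivatives are bounded.

\begin{proposition}\label{prop:interior}
Let $\Theta$ be an exponential polynomial whose values are trace preserving maps $M_n\to M_d$. If $\delta:=\inf_{t\geq0}\mu(\Theta_t)>0$, then $\Theta$ is realizable.
\end{proposition}

\begin{proof}
The $\Theta_t$ are channels, so $\Theta$ is bounded. Write $\Theta=P+R$ with a trigonometric polynomial $P$ and a decaying part $R$. Then $P_t$ preserves the trace and $R_t$ annihilates it. By almost periodicity, $\mu(P_t)\geq\delta$ for all $t$.

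\emph{Step 1: the case $R=0$.} Let $\omega=(\omega_1,\dots,\omega_l)$ be a $\mathbb Z$-basis of the group generated by the frequencies of $P$. Then $P_t=p(t\omega)$ for a trigonometric polynomial $p(\theta)=\sum_kp_ke^{ik\cdot\theta}$ on the $l$-torus. By Kronecker's theorem, every $p(\theta)$ is trace preserving with $\mu(p(\theta))\geq\delta$.

We use a finite clock with its covariant phase measurement (cf.\ \cite{Hol}). Let $f_m$, $m\in\{0,\dots,N-1\}^l$, be an orthonormal basis of a Hilbert space, and put
$$
Hf_m:=(m\cdot\omega)f_m,\qquad e(\theta):=N^{-l/2}\sum_me^{-im\cdot\theta}f_m .
$$
Then $e^{-itH}e(0)=e(t\omega)$. For the normalized Haar measure, $N^l\int|e(\theta)\rangle\langle e(\theta)|\,d\theta=1$. Moreover, $N^l|\langle e(\theta),e(\varphi)\rangle|^2$ is the Fej\'er kernel in $\theta-\varphi$, with Fourier coefficients $c_k=\prod_i(1-|k_i|/N)_+$.

For large $N$, the values of $p^N(\theta):=\sum_kc_k^{-1}p_ke^{ik\cdot\theta}$ are channels. Hence
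$$
D(X\otimes Y):=N^l\int\langle e(\theta),Ye(\theta)\rangle\,p^N(\theta)(X)\,d\theta
$$
defines a channel, and $D(X\otimes|e(t\omega)\rangle\langle e(t\omega)|)=P_t(X)$. So $P$ is realizable.

\emph{Step 2: small decaying perturbations of $\Omega$.} Let $\mathcal V$ be the real span of $R$ and its derivatives. It is finite-dimensional, and the eigenvalues of $\pd:=d/dt$ on $\mathcal V$ have negative real parts. For small $\eta>0$, the operator $1+\eta\pd$ therefore has spectral radius below $1$ and is a strict contraction in some norm. Approximating the unit ball from inside, we obtain a polytope $\Pi\subset\mathcal V$ which is a neighbourhood of $0$ and satisfies $(1+\eta\pd)\Pi\subset\Pi$. After shrinking $\Pi$ by a constant factor, $\Omega+v(0)$ is a channel for every $v\in\Pi$.

We claim that $\Omega+v$ is realizable for $v\in\Pi$. Let $v_j$ be the vertices, and write $(1+\eta\pd)v_j=\sum_k\pi_{kj}v_k$ with a column stochastic matrix $\pi$. Let $a(t)$ solve $a'=\eta^{-1}(\pi-1)a$, where $a(0)$ is a probability vector with $v=\sum_ja_j(0)v_j$. Then $\sum_ja_j(t)v_j=e^{t\pd}v=v(t+\cdot)$, and so
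$$
\Omega+v(t)=\sum_ja_j(t)\big(\Omega+v_j(0)\big).
$$
The right-hand side is realized by an ancilla with jump operators $(\pi_{kj}/\eta)^{1/2}|f_k\rangle\langle f_j|$ and initial state $\operatorname{diag}a(0)$. The final channel reads the index $j$ and applies $\Omega+v_j(0)$.

\emph{Step 3: the general case.} Put $\eps:=\delta/4$, and choose $\tau>0$ such that $\eps^{-1}R_{\tau+\cdot}$ lies in the interior of $\Pi$. Let $h:=\tau/\ell$. On the finite-dimensional space spanned by $P$, $R$ and their derivatives, equipped with the supremum norm on $[0,\infty)$, we have
$$
\max_{k\leq\ell}\|(1+h\pd)^k-e^{kh\pd}\|\to0,\qquad\ell\to\infty .
$$
Hence, for large $\ell$, the families $\Theta^k:=(1+h\pd)^k\Theta$, $k\leq\ell$, all start at channels. Moreover, $\Theta^\ell=\tilde P+\tilde R$, where $\tilde P$ is a trigonometric polynomial with $\mu(\tilde P_t)\geq\delta/2$ and $\eps^{-1}\tilde R\in\Pi$. Thus
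$$
\Theta^\ell=(1-\eps)\,\frac{\tilde P-\eps\Omega}{1-\eps}+\eps\,\big(\Omega+\eps^{-1}\tilde R\big)
$$
is realizable by Steps 1 and 2 and Lemma~\ref{lem:switch}~(i). It remains to apply Lemma~\ref{lem:switch}~(iii) $\ell$ times with $\cL=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}

Write $\Gamma_t=De^{t\cL}J$ with $DJ=\id$, and $Z=\kappa(\Phi-\id)$ as in \eqref{eq:Z}. Put $m:=\kappa\mu(\Phi)/2>0$. We extend $\Lambda$ to the domain of $\cL$ and then move the extension into the interior by $M$ applications of $T_h$.

Since $\Lambda_t-\Gamma_t+\kappa t^M\Lambda_t=t^M(\kappa\Phi+O(t))$, there is $t_1>0$ with $\kappa t_1^M<1$ such that
$$
\mu(\Lambda_t-\Gamma_t+\kappa t^M\Lambda_t)\geq mt^M,\qquad 0\leq t\leq t_1 .
$$
Let $\chi(t):=1-(1-e^{-\nu t})^M$. If $\nu$ is large, then $1-\chi(t)\geq\kappa t^M$ on $[0,t_1]$, by concavity of $1-e^{-\nu t}$. The identity
$$
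\Lambda_t-\chi\Gamma_t=\chi\,(\Lambda_t-\Gamma_t+\kappa t^M\Lambda_t)+(1-\chi-\chi\kappa t^M)\Lambda_t
$$
then gives $\mu(\Lambda_t-\chi\Gamma_t)\geq m\chi t^M$ on $[0,t_1]$. On $[t_1,\infty)$, we have $\chi\leq\chi(t_1)$, which tends to $0$ as $\nu\to\infty$, and $\Gamma$ is bounded. So we can fix $\nu$ such that $\inf_{t\geq\tau}\mu(\Lambda_t-\chi\Gamma_t)>0$ for every $\tau>0$. Define
$$
\Theta_t:=\chi(t)De^{t\cL}+(\Lambda_t-\chi(t)\Gamma_t)D .
$$
This is an exponential polynomial with values in the channels, and
\begin{equation}\label{eq:Theta}
\Theta_tJ=\Lambda_t,\qquad \inf_{t\geq\tau}\mu(\Theta_t)>0\quad\text{for every }\tau>0.
\end{equation}

Put $Y_t:=\Theta_te^{-t\cL}$. Then $T_h^k\Theta=[(1+h\pd)^kY]\,e^{t\cL}$. Since $1-\chi=O(t^M)$, we have $\Lambda_t-\chi\Gamma_t=t^MZ+(1-\chi)\id+O(t^{M+1})$. Hence
$$
Y_t=D+t^MZD+R_t,\qquad R_t=O(t^{M+1}),
$$
with analytic $R$. In particular, $(T_h^k\Theta)_0=D$ for $k<M$.

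Let $p_h(t):=(1+h\pd)^Mt^M$, so that $p_h\geq M!\,h^M$. For $j\leq M$ and $t\leq1$, we have $\|\pd^jR_t\|\leq Ct\,\pd^jt^M$. Therefore
$$
(1+h\pd)^MY_t=(1-\kappa p_h(t))D+p_h(t)\big(\kappa\Phi D+O(t)\big),
$$
where the $O(t)$ is uniform in $h$. Choose $t_0>0$ with $\kappa t_0^M<1$ such that the last bracket has $\mu\geq m$ on $[0,t_0]$. For small $h$, we have $\kappa p_h\leq1$ on this interval, and consequently
$$
\mu\big((T_h^M\Theta)_t\big)\geq m\,M!\,h^M,\qquad 0\leq t\leq t_0 .
$$
On $[t_0,\infty)$, we have $T_h^M\Theta=\Theta+O(h)$ uniformly, because the derivatives of $\Theta$ are bounded. By \eqref{eq:Theta}, we may thus fix $h$ such that $\inf_{t\geq0}\mu((T_h^M\Theta)_t)>0$.

The family $T_h^M\Theta$ is a trace preserving exponential polynomial, so it is realizable by Proposition~\ref{prop:interior}. By Lemma~\ref{lem:switch}~(iii), applied $M$ times, $\Theta$ is realizable, and hence so is $\Lambda=\Theta J$. Lemma~\ref{lem:normal} completes the proof.\qed

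\subsection{Proof of Theorem~\ref{thm:main}}

Necessity is clear from \eqref{eq:embkernel}. Let $K$ be an exponential polynomial. By Proposition~\ref{prop:comparison}, it suffices to find an embeddable $\tilde\Gamma$ and $\eps>0$ with
\begin{equation}\label{eq:goal}
\Lambda_t-\tilde\Gamma_t=\eps t^3(\Omega-\id)+O(t^4).
\end{equation}
We use the expansion of \eqref{eq:GKLS} in the number of jumps,
\begin{equation}\label{eq:Dyson}
e^{t\cL}=\sum_{n\geq0}\sum_{k_1,\dots,k_n}\int\Ad\big(e^{u_nG}V_{k_n}\cdots e^{u_1G}V_{k_1}e^{u_0G}\big)\,du .
\end{equation}
The integral is over the simplex $u_i\geq0$, $u_0+\dots+u_n=t$, of volume $t^n/n!$.

\emph{Step 1: analytic Kraus operators.} By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, a real analytic family of Hermitian matrices has analytic eigenvalues and an analytic orthonormal eigenbasis. As in \cite{DMB}, we apply this to the Choi matrix of $\Lambda_t$. Exactly one eigenvalue is nonzero at $t=0$. By Assumption~\ref{ass}, the others vanish to order $1$, $2$ or $3$, with positive leading coefficients. Hence, for small $t$,
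\begin{equation}\label{eq:Kraus}
\Lambda_t=\Ad F(t)+t\sum_{a=1}^r\Ad V_a(t)+t^2\sum_b\Ad W_b(t)+t^3\sum_j\Ad N_j(t).
\end{equation}
Here the operators are analytic, they form an orthogonal basis of $M_d$ for every small $t$, and $F(0)=1$. Some of the sums may be empty. Write
$$
F(t)=1+tG+t^2F_2+O(t^3),\quad V_a(t)=V_a+t\dot V_a+O(t^2),\quad W_b:=W_b(0),
$$
and put
$$
C:=\sum_a(V_a^*\dot V_a+\dot V_a^*V_a),\qquad \Delta:=F_2+\tfrac12(G^*G+C).
$$
Trace preservation at the orders $t$ and $t^2$ gives
\begin{equation}\label{eq:TP}
G+G^*=-\sum_aV_a^*V_a,\qquad \Delta+\Delta^*=-\sum_bW_b^*W_b .
\end{equation}
Therefore, for every $h>0$,
$$
L_1:=\sS(G+2h\Delta)+\sum_a\Ad V_a+2h\sum_b\Ad W_b
$$
is a Lindblad generator. Finally, set
$$
X_a:=\dot V_a-V_aG,\qquad Y:=2\Delta-\sum_a\dot V_a^*V_a .
$$
These operators do not depend on $h$. By \eqref{eq:TP},
\begin{equation}\label{eq:F2}
\tfrac12\Big(G^2-\sum_aV_a^*X_a+Y\Big)=\Delta-\tfrac12(G^*G+C)=F_2 .
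\end{equation}

\emph{Step 2: a model with at most two jumps.} Let $\cC^d\otimes E=\cH_0\oplus\cH_1\oplus\cH_2$, where
$$
\cH_0:=\cC^d\otimes\operatorname{span}\{f_0,f_1\},\quad\cH_1:=\cC^d\otimes\operatorname{span}\{e_0,\dots,e_r\},\quad\cH_2:=\cC^d,
$$
with orthonormal vectors $f_i$, $e_a$. Take $\sigma:=|f_0\rangle\langle f_0|$. There is one jump operator $B:\cH_0\to\cH_1$,
$$
B(\psi\otimes f_0+\varphi\otimes f_1):=h^{-1/2}\psi\otimes e_0+\sum_a(V_a\psi+X_a\varphi)\otimes e_a .
$$
The jump operators from $\cH_1$ to $\cH_2$ are $V_a\otimes\langle e_0|$ and $(2h)^{1/2}W_b\otimes\langle e_0|$. Between jumps, the evolution is generated by $G_0\oplus G_1\oplus0$. Here, in the basis $f_0,f_1$,
$$
G_0:=\begin{pmatrix}G-\frac1{2h}&-1-\sum_aV_a^*X_a\\[2pt] 1&-\frac12\sum_aX_a^*X_a\end{pmatrix},
$$
and
\begin{align*}
G_1(\psi\otimes e_0)&:=(G+2h\Delta)\psi\otimes e_0+h^{1/2}\sum_a\dot V_a\psi\otimes e_a,\\
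G_1(\psi\otimes e_a)&:=-h^{1/2}\dot V_a^*\psi\otimes e_0,\qquad 1\leq a\leq r .
\end{align*}
By \eqref{eq:TP}, we have $G_0+G_0^*=-B^*B$ and
$$
G_1+G_1^*=-\Big(\sum_aV_a^*V_a+2h\sum_bW_b^*W_b\Big)\otimes|e_0\rangle\langle e_0| .
$$
So these data define a Lindblad generator $\cL$. Let $\Gamma_t:=De^{t\cL}J$ be its reduced dynamics. By \eqref{eq:Dyson}, $\Gamma=\Gamma^0+\Gamma^1+\Gamma^2$, according to the number of jumps. Below, the constants in $O(\cdot)$ may depend on $h$.

Without a jump, the amplitude is
\begin{gather}
e^{tG_0}(\psi\otimes f_0)=e^{-t/(2h)}\big(A(t)\psi\otimes f_0+(t+O(t^2))\psi\otimes f_1\big),\label{eq:amp0}\\
A(t)=1+tG+\tfrac{t^2}2\Big(G^2-1-\sum_aV_a^*X_a\Big)+O(t^3).\nonumber
\end{gather}
With one jump at time $s$, and $u:=t-s$, it is
\begin{gather}
e^{uG_1}Be^{sG_0}(\psi\otimes f_0)=e^{-s/(2h)}\sum_{a=0}^rA_a(s,u)\psi\otimes e_a,\label{eq:amp1}\\
A_0=h^{-1/2}(1+tG+huY)+O(t^2),\qquad A_a=V_a+t\dot V_a+O(t^2)\quad(a\geq1).\nonumber
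\end{gather}
The point of the construction is that, to first order, $A_a$ with $a\geq1$ does not depend on the time of the jump. With two jumps, the amplitudes are $h^{-1/2}V_a+O(t)$ and $\sqrt2\,W_b+O(t)$. Thus, modulo $O(t^3)$,
\begin{align*}
\Gamma^0_t&=e^{-t/h}(\id+t\,\sS(G))+t^2\Ad G+\tfrac{t^2}2\,\sS\Big(G^2-\sum_aV_a^*X_a\Big),\\
\Gamma^1_t&=(1-e^{-t/h})(\id+t\,\sS(G))+\tfrac{t^2}2\,\sS(Y)+\Big(t-\frac{t^2}{2h}\Big)\sum_a\Ad V_a(t),\\
\Gamma^2_t&=\frac{t^2}{2h}\sum_a\Ad V_a+t^2\sum_b\Ad W_b .
\end{align*}
Adding these, and using \eqref{eq:Kraus} and \eqref{eq:F2}, we obtain
$$
\Lambda_t-\Gamma_t=t^3R+O(t^4)
$$
for some trace annihilating map $R$, which depends on $h$.

\emph{Step 3: the model has little noise of third order.} Let $x=\sum_j\xi_jN_j(0)$ and $x_t:=\sum_j\xi_jN_j(t)$. Then $x_t$ is orthogonal to $F(t)$, $V_a(t)$ and $W_b(t)$.

Both components of \eqref{eq:amp0} are multiples of $F(t)$ up to $O(t^2)$, so $\fq_{\Gamma^0_t}(x_t)=O(t^4)$. The two-jump amplitudes have inner product $O(t)$ with $x_t$, so $\fq_{\Gamma^2_t}(x_t)=O(t^4)$. In \eqref{eq:amp1}, we have $\langle x_t,A_a\rangle=O(t^2)$ for $a\geq1$ and $\langle x_t,A_0\rangle=h^{1/2}u\langle x,Y\rangle+O(t^2)$. Hence
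$$
\fq_{\Gamma_t}(x_t)=\tfrac13ht^3|\langle x,Y\rangle|^2+O(t^4).
$$
On the other hand, $\fq_{\Lambda_t}(x_t)\geq cd^{-1}t^3\|x_t\|^2$ by Assumption~\ref{ass}. Dividing by $t^3$ and letting $t\searrow0$, we get
$$
\fq_R(x)\geq\Big(\frac cd-\frac h3\|Y\|^2\Big)\|x\|^2 .
$$
Fix $h$ such that the bracket is positive. The span of the $N_j(0)$ is exactly the kernel of $\fq_{L_1}$ on the traceless matrices. By (F), $L_1+\eta R$ is nondegenerate for some $\eta>0$. Therefore
$$
L_2:=L_1+\eta\big(R-\eps(\Omega-\id)\big)
$$
is a Lindblad generator for small $\eps>0$.

\emph{Step 4: correction of the third order.} Write $L_2=\sS(G')+\sum_k\Ad U_k$ as in \eqref{eq:GKLS}. Let $\cL_2$ be the Lindblad generator obtained from $\cL$ by two changes: $G+2h\Delta$ in $G_1$ is replaced by $G'$, and the jump operators from $\cH_1$ to $\cH_2$ are replaced by $U_k\otimes\langle e_0|$. For $\gamma>0$, put
$$
\tilde\Gamma_t:=e^{-\gamma t}\Gamma_t+\gamma\int_0^te^{-\gamma u}De^{(t-u)\cL_2}e^{u\cL}J\,du .
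$$
This family is embeddable by Lemmas~\ref{lem:switch}~(ii) and \ref{lem:normal}. Duhamel's formula yields
$$
\tilde\Gamma_t-\Gamma_t=\int_0^t(1-e^{-\gamma s})\,De^{(t-s)\cL_2}(\cL_2-\cL)e^{s\cL}J\,ds .
$$
The matrix $e^{s\cL}J\rho$ is block diagonal, and $\cL_2-\cL$ acts only on its $\cH_1$-block. This block is $O(s)$, and its $(e_0,e_0)$-entry is $sh^{-1}\rho+O(s^2)$. The map $D(\cL_2-\cL)$ applies $L_2-L_1$ to that entry. Consequently,
$$
\tilde\Gamma_t-\Gamma_t=\frac{\gamma t^3}{3h}(L_2-L_1)+O(t^4).
$$
The choice $\gamma:=3h/\eta$ gives \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:legit}}

(i) The solution for the kernel \eqref{eq:reset} is
\begin{equation}\label{eq:resetsol}
\Lambda^\eps_t=e^{-\eps t}\Lambda_t+\eps\int_0^te^{-\eps u}\Lambda_u\Omega\,du .
\end{equation}
Indeed, let $\mathcal R:=\hat\Lambda(z+\eps)$, where the hat denotes the Laplace transform. Then $z-L^\eps-\hat K^\eps(z)=\mathcal R^{-1}-\eps\Omega$. Since $\Omega\mathcal R=\Omega/(z+\eps)$ and $\Omega^2=\Omega$, the inverse of this map is $\mathcal R+\eps\mathcal R\Omega/z$, which is the transform of \eqref{eq:resetsol}.

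If $(L,K)$ is legitimate, then all maps on the right-hand side of \eqref{eq:resetsol} are completely positive, and $\mu(\Lambda_u\Omega)\geq1/2$ for small $u$. So $\mu(\Lambda_t^\eps)\geq c_\eps\min(t,1)$ with $c_\eps>0$, and Theorem~\ref{thm:main} applies. Conversely, if all $\Lambda^\eps$ are embeddable, then $\Lambda_t=\lim_{\eps\searrow0}\Lambda^\eps_t$ is a channel.

\smallskip
(ii) By Gronwall's inequality, the solution of \eqref{eq:NZ} depends continuously on the kernel. So limits of legitimate kernels are legitimate. Conversely, let $(L,K)$ be legitimate, and put
$$
\Lambda^n_t:=\sum_{k\geq0}e^{-nt}\frac{(nt)^k}{k!}\,\Lambda_{\min(k,n^2)/n}.
$$
This family is embeddable by Lemma~\ref{lem:switch}~(ii), applied $n^2$ times with $\cL=0$ and $\gamma=n$, and Lemma~\ref{lem:normal}.

For $j=1,2$, the $j$-th derivative of $\Lambda^n$ is the same Poisson average of $n^j$ times the $j$-th forward differences of the sequence $\Lambda_{\min(k,n^2)/n}$. These quantities are $O(n^2)$ uniformly in $k$. For fixed $\zeta>0$ and bounded $t$, the Poisson probability of $|k/n-t|>\zeta$ is exponentially small in $n$. Since $\Lambda$ is of class $C^2$, it follows that $\Lambda^n\to\Lambda$ locally uniformly, together with two derivatives. By \eqref{eq:K} and Gronwall's inequality, the kernels converge locally uniformly.\qed

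\section{Legitimate kernels without a Markovian embedding}\label{sec:obstructions}

In this section, we show that Assumption~\ref{ass} cannot be relaxed in either of the two obvious ways. If $\Lambda$ is embeddable, we may take $\sigma=|e\rangle\langle e|$ after enlarging $E$. We write $I\psi:=\psi\otimes e$ and $\cL=\sS(G)+\sum_k\Ad V_k$.

The first obstruction arises at $t=0$. It expresses that a finite ancilla cannot change the Hamiltonian of the system linearly in time without producing noise of third order.

\begin{theorem}\label{thm:four}
(i) If $\Lambda$ is embeddable and $\fq_{\Lambda_t}(1)=d^2-O(t^4)$, then $\Lambda_0'=\Lambda_0''=0$.

\noindent (ii) For every $d\geq2$, there is a kernel which is not embeddable, although $K$ is an exponential polynomial, $\mu(\Lambda_t)\geq c\min(t^4,1)$ for some $c>0$, and $\Lambda_t\to\Omega$ as $t\to\infty$.
\end{theorem}

\begin{proof}
(i) Call an operator $\cC^d\to\cC^d\otimes E$ \emph{trivial} if it has the form $\psi\mapsto\psi\otimes v$. The squared Hilbert--Schmidt distance of $A=\sum_iA^i\otimes e_i$ from the trivial operators is $\sum_i(\|A^i\|^2-d^{-1}|\tr A^i|^2)$. Hence \eqref{eq:Dyson} gives
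$$
\sum_{n\geq0}\sum_{k_1,\dots,k_n}\int\operatorname{dist}^2\big(e^{u_nG}V_{k_n}\cdots V_{k_1}e^{u_0G}I\big)\,du=d-d^{-1}\fq_{\Lambda_t}(1)=O(t^4).
$$
All terms are nonnegative. If the first nontrivial Taylor coefficient in $(u_0,\dots,u_n)$ of one of these operators has degree $j$, then the corresponding term is at least a positive multiple of $t^{n+2j}$ for small $t$. So all coefficients with $n+2j\leq3$ are trivial. In particular, this holds for
$$
GI,\qquad V_kI,\qquad GV_kI,\qquad V_kGI,\qquad V_lV_kI .
$$
If $A$ and $A'$ are trivial, then $A^*A'$ is a scalar and $\rho\mapsto\tr_E(A\rho A'^*)$ is a multiple of $\id$. This covers all terms of $\Lambda_0'=\tr_E\cL\Ad I$. It also covers all terms of $\Lambda_0''=\tr_E\cL^2\Ad I$, except $\sS(I^*G^2I)$. But $G^*=-G-\sum_kV_k^*V_k$, so
$$
I^*G^2I=(G^*I)^*GI=-(GI)^*GI-\sum_k(V_kI)^*V_kGI
$$
is a scalar as well. Thus $\Lambda_0'$ and $\Lambda_0''$ are multiples of $\id$. They annihilate the trace, and therefore vanish.

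(ii) Take Hermitian matrices $A,B\in M_d$ with $[A,B]\neq0$, and put
$$
U_t:=e^{-itA}e^{-itB}e^{it(A+B)}=1-\tfrac{t^2}2[A,B]+O(t^3).
$$
With $w(t):=(1-e^{-t})^4$, let $\Lambda_t:=(1-w(t))\Ad U_t+w(t)\Omega$. This is an exponential polynomial with $\Lambda_0=\id$, $\mu(\Lambda_t)\geq w(t)$ and $\Lambda_t\to\Omega$. The eigenvalues of $U_t$ are $e^{i\theta_j}$ with $\theta_j=O(t^2)$, so
$$
|\tr U_t|^2=\sum_{j,k}\cos(\theta_j-\theta_k)=d^2-O(t^4).
$$
Hence $\fq_{\Lambda_t}(1)=d^2-O(t^4)$. However, $\Lambda_0''=-[[A,B],\cdot\,]\neq0$, because $[A,B]$ is nonzero and traceless. By (i), $\Lambda$ is not embeddable.
\end{proof}

The second obstruction arises when the Choi matrix becomes singular at a positive time, and it is algebraic. On the ring of exponential polynomials, define
$$
\mathfrak d\Big(\sum_zp_z(t)e^{zt}\Big):=\sum_z(\operatorname{Re}z)\,p_z(t)e^{zt},
$$
where the $p_z$ are polynomials and the exponents $z$ are distinct. This linear map satisfies the Leibniz rule. We apply it to matrices entrywise.

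\begin{proposition}\label{prop:zero}
Let $\Lambda$ be embeddable, $\psi,\varphi\in\cC^d$ and $F(t):=\langle\varphi,\Lambda_t(|\psi\rangle\langle\psi|)\varphi\rangle$. If $F(t_0)=0$ for some $t_0>0$, then $(\mathfrak dF)(t_0)=0$.
\end{proposition}

\begin{proof}
Put $V_k(s):=e^{-sG}V_ke^{sG}$ and
$$
m(t):=e^{-tG}\,e^{t\cL}\big(|I\psi\rangle\langle I\psi|\big)\,e^{-tG^*}.
$$
By \eqref{eq:Dyson}, $m(t)$ is a sum of integrals of $|v\rangle\langle v|$ over the vectors
$$
v=V_{k_n}(s_n)\cdots V_{k_1}(s_1)I\psi,\qquad0<s_1<\dots<s_n<t,\quad n\geq0 .
$$
Let $P$ be the orthogonal projection onto the span of these vectors for all real $s_1,\dots,s_n$, and put $g(t):=(\langle\varphi|\otimes1)e^{tG}P$. Then $m=PmP$, so $F=\tr(g\,m\,g^*)$. All three factors are exponential polynomials.

If $F(t_0)=0$, then $g(t_0)v=0$ whenever $0<s_1<\dots<s_n<t_0$. By analyticity, the same holds for all real $s_i$, that is, $g(t_0)=0$. By the Leibniz rule, every term of $\mathfrak dF$ contains $g$ or $g^*$ as a factor, and so vanishes at $t_0$.
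\end{proof}

We finish with an example which brings together the results of Sections~\ref{sec:results} and~\ref{sec:obstructions}.

\begin{example}
Consider the depolarizing equation with exponential memory,
$$
L=0,\qquad K(t)=a\,e^{-bt}(\Omega-\id),\qquad a,b>0,
$$
and put
$$
a_*:=\frac{b^2}4\Big(1+\frac{\pi^2}{\log^2(d^2-1)}\Big).
$$
We claim that this kernel is legitimate if and only if $a\leq a_*$, and embeddable if and only if $a<a_*$. The threshold for legitimacy is elementary; for $d=2$, see \cite{Daf}. For $a\leq b^2/4$, the evolution is of renewal type and is covered by the embeddings of \cite{Bud13}. For larger $a$, the corresponding waiting time density changes sign.

The solution is $\Lambda_t=f(t)\,\id+(1-f(t))\Omega$, where $f''+bf'+af=0$, $f(0)=1$ and $f'(0)=0$. Hence
$$
\mu(\Lambda_t)=\min\{1-f(t),\ 1+(d^2-1)f(t)\}.
$$
We have $1-f(t)\sim at^2/2$ as $t\searrow0$ and $f(t)\to0$ as $t\to\infty$. Since $af^2+f'^2$ decreases strictly, $f(t)<1$ for $t>0$. If $4a\leq b^2$, then $f>0$. Otherwise, with $\omega:=(a-b^2/4)^{1/2}$,
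$$
f(t)=e^{-bt/2}\Big(\cos\omega t+\frac b{2\omega}\sin\omega t\Big),
$$
and the minimum $-e^{-b\pi/(2\omega)}$ of $f$ is attained only at $t_0:=\pi/\omega$. Thus the kernel is legitimate exactly for $a\leq a_*$. For $a<a_*$, Assumption~\ref{ass} holds, and Theorem~\ref{thm:main} provides an embedding.

Let $a=a_*$. Then $t_0$ is the only positive time at which the Choi matrix is singular. If $\Lambda$ were embeddable, then so would be $\Lambda\otimes\id$ on $M_d\otimes M_d$. Apply Proposition~\ref{prop:zero} to this family, with $\psi=\varphi$ a maximally entangled unit vector. Then $d^2F=1+(d^2-1)f$ vanishes at $t_0$, whereas
$$
d^2(\mathfrak dF)(t_0)=-\frac b2\,(d^2-1)f(t_0)=\frac b2\neq0 .
$$
So the critical kernel is legitimate, but it has no finite-dimensional Markovian embedding. In particular, the value $\eps=0$ cannot be included in Theorem~\ref{thm:legit}~(i).
\end{example}

\end{document}
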